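\documentclass[preprint,12pt]{elsarticle}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{stmaryrd}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\defeq}{\mathrel{\overset{\text{\tiny def}}{=}}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\Cont}{\mathbf{Cont}}
\newcommand{\Acc}{\mathbf{Acc}}
\newcommand{\RFun}[1]{\mathbf{RFun}(#1)}
\newcommand{\K}{\mathcal{K}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Nat}{\mathbb{N}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\Id}{\mathsf{Id}}
\newcommand{\inl}{\mathsf{inl}}
\newcommand{\inr}{\mathsf{inr}}
\newcommand{\yon}{\mathsf{y}}
\newcommand{\lam}[1]{\lambda #1.\,}
\newcommand{\cont}[2]{#1 \mathbin{\lhd} #2}
\newcommand{\sem}[1]{\llbracket #1 \rrbracket}
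\newcommand{\cosem}[1]{\langle\!\langle #1 \rangle\!\rangle}
\newcommand{\cook}{\mathsf{c}}
\newcommand{\mi}{\mathsf{i}}
\newcommand{\mj}{\mathsf{j}}
\newcommand{\Tree}{\mathsf{Tree}}
\newcommand{\leaf}{\mathsf{leaf}}
\newcommand{\node}{\mathsf{node}}
\newcommand{\run}{\mathsf{run}}
\newcommand{\ev}{\mathsf{ev}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Con}{Con}
\DeclareMathOperator{\Eq}{Eq}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\begin{frontmatter}

\title{A Characterisation of the Comodule-Representable\\ Classes of Second-Order Functionals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which classes of second-order functionals are represented, in the sense of Ahman and Bauer, by a right comodule for a monad on containers.
Ahman and Bauer proved that such a class is a category with finite products.
We show that a class is representable if, and only if, it contains the single-query functionals, is closed under composition and arbitrary tupling, and satisfies a size condition.
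The theorem holds for every functor of computational effects, and the size condition is automatic precisely when that functor is accessible.
The proof rests on a cover of accessible set functors by containers that is functorial, even though their ranks are unbounded.
We also show that the pure classes obtainable from weak Mendler-style algebras correspond bijectively to the refinement-closed submonads of the filter monad, so that the tree-representable functionals are not among them.
Finally, we represent partial functionals, both the Scott-continuous ones and those computed by non-well-founded trees.
We work classically, and show that the characterisation implies the axiom of choice.
\end{abstract}

\end{frontmatter}

\section{Introduction}
\label{sec:introduction}

The input of a \emph{second-order functional} is itself a function, and such functionals are commonly classified by how they may inspect it. A continuous $F : \Nat^\Nat \to \Nat$ holds a finite dialogue with its argument, a uniformly continuous one fixes its questions in advance, and a still more restricted one asks a single question. Each of these classes comes with a kind of data that describes its members, namely a well-founded tree of questions, a finite set of questions, or just one question.

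Ahman and Bauer~\cite{AB} found the structure behind these examples. The descriptions form a monad on the category of containers, and executing a description is the structure map of a right comodule. They proved that the functionals represented by any such monad and comodule form a category with finite products~\cite[Theorem~5.4, Proposition~5.5]{AB}.

Their theorem starts from a monad, whereas one often starts from a class of functionals. Take the Borel measurable maps $\Nat^\Nat \to \Nat$. These may use infinitely many values of the argument, and it is not apparent what monad should describe them. Or take the Scott-continuous functionals on partial functions. They include parallel disjunction, which no sequential dialogue computes, and indeed the representation of partial functionals is left open in~\cite[\S10]{AB}. How can we tell whether a suitable monad exists?

We answer this question for the full range of the definition in~\cite{AB}, in which functionals have the form
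\[
  F : \textstyle\prod_{a \in A} S(P\,a) \to \prod_{b \in B} S(Q\,b)
\]
for an arbitrary functor $S : \Set \to \Set$ of effects. Our main result, Theorem~\ref{thm:main}, says that the representable classes are exactly the \emph{accessible clones}: the classes that contain the single-query functionals, are closed under composition and tupling, and obey a cardinality bound at each domain. When $S$ is accessible, as are the identity, partiality, state, and input-output functors, the three closure properties suffice.

Section~\ref{sec:preliminaries} fixes the setting. In Section~\ref{sec:clones} we introduce clones and treat the pure case, where the monad is made of partitions. The general case needs a functorial way of covering accessible functors by containers, which we construct in Section~\ref{sec:covers}. In Section~\ref{sec:characterisation} we prove the characterisation, and show that neither the size condition, nor the axiom of choice, nor the form of the comodule carrier can be dispensed with. Section~\ref{sec:mendler} determines the exact reach, for pure functionals, of the construction of monads from weak Mendler-style algebras~\cite[Theorem~6.3]{AB}, and Section~\ref{sec:partial} deals with partiality. Related work and open questions occupy Sections~\ref{sec:related} and~\ref{sec:conclusion}. The monad of partial trees is constructed in the appendix.

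\section{Containers, Comodules, and Representations}
\label{sec:preliminaries}

We work in classical set theory with the axiom of choice. Large categories and functors may be read as classes, or relative to a Grothendieck universe. All the monads we construct are defined explicitly, so global choice is not needed. We write $\ker f$ for the equivalence relation $f\,x = f\,x'$ on the domain of a map~$f$, and $\pi_E$ for the quotient map of an equivalence relation~$E$.

\subsection{Containers}

A \emph{container} $\cont A P$ has a set~$A$ of \emph{shapes} and a set $P\,a$ of \emph{positions} for each $a \in A$. Throughout, $X = \cont A P$ and $Y = \cont B Q$. A \emph{morphism} $\cont f g : Y \to X$ consists of a map $f : B \to A$ and maps $g_b : P(f\,b) \to Q\,b$. The resulting category $\Cont$ has coproducts, formed by taking the disjoint union of shapes, and products, formed by taking tuples of shapes and the disjoint union of their positions. We write $0$ for the container without shapes and $\yon^D$ for the container with one shape and positions~$D$, so that $Y$ is the coproduct of the $\yon^{Q\,b}$.

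The \emph{interpretation} of containers as set functors is given by
\[
  \sem X\,D \defeq \textstyle\sum_{a \in A} (P\,a \to D),
  \qquad
  \sem{\cont f g}\,(b,v) \defeq (f\,b, v \circ g_b).
\]
It is full and faithful, and preserves products and coproducts~\cite{AAG,NS}. For a functor $S : \Set \to \Set$, the \emph{cointerpretation} $\cosem{-}_S : \Cont^\op \to \Set$ is
\[
  \cosem X_S \defeq \textstyle\prod_{a \in A} S(P\,a),
  \qquad
  \cosem{\cont f g}_S\,h\,b \defeq S(g_b)\,(h\,(f\,b)).
\]
An \emph{$S$-functional from $X$ to $Y$} is a map $F : \cosem X_S \to \cosem Y_S$. Its \emph{component} at $b \in B$ is $F_b \defeq \lam h F\,h\,b$, which is a functional from $X$ to $\yon^{Q\,b}$. The \emph{single-query} functionals are those of the form $\cosem r_S$ with $r : Y \to X$. When $S = \Id$ we drop the subscript and speak of \emph{pure} functionals.

\subsection{Comodule Representations}

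We present a monad $T$ by its unit $\eta$ and Kleisli extension $(-)^\dagger$, subject to $\eta^\dagger = \id$, $r^\dagger \circ \eta = r$, and $(r^\dagger \circ s)^\dagger = r^\dagger \circ s^\dagger$. Its multiplication is $\mu = \id^\dagger$. For a monad on $\Cont$, a \emph{right $T$-comodule} consists of a \emph{carrier} $C : \Cont^\op \to \Set$ and a natural \emph{structure map} $\cook_X : C X \to C(TX)$ with $C\eta_X \circ \cook_X = \id$ and $C\mu_X \circ \cook_X = \cook_{TX} \circ \cook_X$.

\begin{defn}[{\cite[Definitions~5.3 and~7.1]{AB}}]
  Let $\cook$ be a right $T$-comodule structure map on $C = \cosem{-}_S$. A morphism $r : Y \to TX$ \emph{represents} the functional
  \[
    \F(r) \defeq C r \circ \cook_X : C X \to C Y.
  \]
  The class of all functionals so represented is denoted by $\RFun{T,C,\cook}$.
\end{defn}

We call a class of $S$-functionals \emph{representable} if it \emph{equals} $\RFun{T,\cosem{-}_S,\cook}$ for some $T$ and~$\cook$. The notation $\F$ and $\mathbf{RFun}$ makes sense for any carrier, as does the following routine reformulation of the comodule laws.

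\begin{lemma}
  \label{lem:kleisli}
  A family of maps $\cook_X : CX \to C(TX)$ is a comodule structure map if, and only if, for all $X$ and $r : Y \to TX$,
  \begin{equation}
    \label{eq:comodule}
    \F(\eta_X) = \id
    \qquad\text{and}\qquad
    C(r^\dagger) \circ \cook_X = \cook_Y \circ \F(r).
  \end{equation}
\end{lemma}

\begin{proof}
  The first equation is the unit law. For a structure map we have $C(r^\dagger) \circ \cook_X = C(Tr) \circ \cook_{TX} \circ \cook_X = \cook_Y \circ Cr \circ \cook_X$. Conversely, the second equation gives naturality at $k : Y \to X$ when $r = \eta_X \circ k$, and the multiplication law when $r = \id_{TX}$.
\end{proof}

Composing the second equation in~\eqref{eq:comodule} with $Cs$, for $s : Z \to TY$, yields
\begin{equation}
  \label{eq:composition}
  \F(r^\dagger \circ s) = \F(s) \circ \F(r).
\end{equation}
This last step does not use the monad laws.

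\section{Clones of Second-Order Functionals}
\label{sec:clones}

Fix a functor $S : \Set \to \Set$. A class $\K$ of $S$-functionals is given by a set $\K(X,Y)$ of functionals for each pair of containers.

\subsection{Necessary Conditions}

We borrow a term from universal algebra for the closure properties of interest.

\begin{defn}
  A class $\K$ of $S$-functionals is a \emph{clone} when
  \begin{itemize}
  \item[(C1)] it contains the single-query functionals,
  \item[(C2)] it is closed under composition, and
  \item[(C3)] it contains every functional all of whose components it contains.
  \end{itemize}
\end{defn}

Conditions (C1) and (C2) make $\K$ a category whose objects are containers, and they imply the converse of~(C3). They also give, for each $X$, a functor
\[
  \K_X : \Set \to \Set,
  \qquad
  \K_X\,D \defeq \K(X,\yon^D),
  \qquad
  \K_X\,g\,F \defeq Sg \circ F.
\]

\begin{defn}
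  Let $\lambda$ be an infinite cardinal. A functor $G : \Set \to \Set$ is \emph{$\lambda$-bounded} if every $x \in GD$ lies in the image of $Gi$ for some $i : D_0 \to D$ with $|D_0| \leq \lambda$. It is \emph{accessible} if it is $\lambda$-bounded for some~$\lambda$, and then $\rk G$ denotes the least such~$\lambda$. A clone $\K$ is \emph{accessible} if every $\K_X$ is.
\end{defn}

For set functors this agrees with the usual meaning of accessibility~\cite{AP}, though we use only the definition as stated. Note that $\rk \K_X$ may grow with~$X$.

Say that $u \in \K(X,W)$ is \emph{complete} if every $F \in \K(X,Y)$ equals $\cosem r_S \circ u$ for some $r : Y \to W$, and that $\K$ \emph{has complete functionals} if every $X$ is the domain of one.

\begin{prop}
  \label{prop:necessary}
  A representable class satisfies (C1) and (C2) and has complete functionals. Any class with these three properties is an accessible clone.
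\end{prop}

\begin{proof}
  For a representable class, (C1) holds as $\cosem r_S = \F(\eta_X \circ r)$, (C2) holds by~\eqref{eq:composition}, and $\cook_X = \F(\id_{TX})$ is complete by definition.

  For the second claim, let $u \in \K(X,W)$ be complete. If each component $F_b$ of $F$ lies in~$\K$, choose $r_b : \yon^{Q\,b} \to W$ with $F_b = \cosem{r_b}_S \circ u$. Their copairing $r : Y \to W$ satisfies $F = \cosem r_S \circ u$, which proves~(C3). Next, write $R\,w$ for the positions of~$W$ at a shape~$w$. By completeness, every element of $\K_X\,D$ is $\K_X\,g\,u_w$ for some $w$ and $g : R\,w \to D$. So $\K_X$ is $\lambda$-bounded for any infinite $\lambda$ above all the $|R\,w|$.
\end{proof}

\subsection{Monads From Coherent Systems}

If factorisations through complete functionals were unique, we would have an adjunction and hence a monad. They are not unique even for trees, and arbitrarily chosen factorisations need not compose. We therefore isolate the coherence that is needed.

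\begin{defn}
  A \emph{coherent system} for a clone $\K$ is a functor $W : \K^\op \to \Cont$ together with complete functionals $u_X \in \K(X,WX)$, such that for every $F \in \K(X,Y)$ the morphism $WF : WY \to WX$ satisfies
  \begin{equation}
    \label{eq:coherent}
    \cosem{WF}_S \circ u_X = u_Y \circ F.
  \end{equation}
\end{defn}

The functor $W$ need not have a natural unit, so we adjoin one freely, in the manner of ideal monads~\cite{AAMV,GU}.

\begin{prop}
  \label{prop:monad}
  A clone with a coherent system $(W,u)$ is representable, by a monad with $TX = X + WX$.
\end{prop}

\begin{proof}
  We identify $\cosem{X + WX}_S$ with $\cosem X_S \times \cosem{WX}_S$ and set $\cook_X \defeq \langle \id, u_X \rangle$. This lies in $\K$ by~(C3), and so $\F(r) = \cosem r_S \circ \cook_X$ lies in $\K(X,Y)$ for every $r : Y \to TX$. We may thus define
  \[
    \eta_X \defeq \inl,
    \qquad
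    r^\dagger \defeq [\,r,\ \inr \circ W(\F(r))\,] : Y + WY \to X + WX.
  \]
  Clearly $\F(\eta_X) = \id$, and by~\eqref{eq:coherent},
  \[
    \cosem{r^\dagger}_S \circ \cook_X
    = \langle \F(r), \cosem{W(\F(r))}_S \circ u_X \rangle
    = \langle \F(r), u_Y \circ \F(r) \rangle
    = \cook_Y \circ \F(r).
  \]
  Hence \eqref{eq:comodule} and \eqref{eq:composition} hold. As for the monad laws, $r^\dagger \circ \eta = r$ is immediate, $\eta^\dagger = [\inl, \inr \circ W(\id)] = \id$, and for $s : Z \to TY$,
  \begin{align*}
    r^\dagger \circ s^\dagger
    &= [\,r^\dagger \circ s,\ \inr \circ W(\F(r)) \circ W(\F(s))\,] \\
    &= [\,r^\dagger \circ s,\ \inr \circ W(\F(s) \circ \F(r))\,]
    = (r^\dagger \circ s)^\dagger.
  \end{align*}
  So $T$ is a monad, and $\cook$ is a structure map by Lemma~\ref{lem:kleisli}. We saw that represented functionals lie in~$\K$. Conversely, by completeness any $F \in \K(X,Y)$ has the form $\cosem r_S \circ u_X = \F(\inr \circ r)$.
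\end{proof}

\subsection{Pure Functionals and Partitions}
\label{sec:pure}

For pure functionals a coherent system can be written down directly, because membership in a clone depends only on kernels.

\begin{lemma}
  \label{lem:kernel}
  Let $\K$ be a clone of pure functionals and $F \in \K_X\,D$. Every map $F' : \cosem X \to D'$ with $\ker F \subseteq \ker F'$ lies in $\K_X\,D'$.
\end{lemma}

\begin{proof}
  If $\cosem X$ is non-empty then so is $D'$, and $F' = g \circ F$ for some $g : D \to D'$. Otherwise some $P\,a$ is empty, and $F'$ is the single-query functional that asks~$a$.
\end{proof}

\begin{prop}
  \label{prop:pure}
  Every clone $\K$ of pure functionals is representable.
\end{prop}

\begin{proof}
  Let the shapes of $WX$ be the equivalence relations $E$ on $\cosem X$ with $\pi_E \in \K$, let the positions at~$E$ be $\cosem X / E$, and let $u_X\,h\,E \defeq [h]_E$. Then $u_X \in \K$ by~(C3). By Lemma~\ref{lem:kernel}, the kernel of any element of $\K_X\,D$ is a shape. Each component of an $F \in \K(X,Y)$ factors through the quotient by its kernel, so $u_X$ is complete. Let $WF$ send a shape $E$ of $WY$ to $F^{-1}E = \ker(\pi_E \circ F)$, with the position map $[h]_{F^{-1}E} \mapsto [F\,h]_E$. This is functorial and satisfies~\eqref{eq:coherent}, so Proposition~\ref{prop:monad} applies.
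\end{proof}

For example, equip each $\cosem X$ with the product of the discrete $\sigma$-algebras on the sets $P\,a$. The measurable functionals form a clone, whose members of type $\Nat^\Nat \to \Nat$ are the Borel maps. A shape of the representing monad is either a single question or a partition of $\cosem X$ in which every union of blocks is measurable.

\section{Functorial Covers of Accessible Functors}
\label{sec:covers}

The preceding argument worked because a map $\cosem X \to D$ uses a definite part of~$D$, its image. With effects this fails. For instance, if $SD$ is the set of sequences in~$D$ modulo eventual equality, an element of $SD$ need not come from a least subset of~$D$.

What we need instead is to cover each functor $\K_X$ by a container, functorially in~$X$. A single $\lambda$-bounded functor $G$ has the familiar cover $\sum_{\kappa \leq \lambda} G\kappa \times (-)^\kappa$, see~\cite{AT,AP}. This is functorial for a fixed~$\lambda$, but in general no $\lambda$ serves all the~$\K_X$. If we take $\lambda = \rk G$, the evident action is undefined on transformations that lower the rank. Our remedy is to cover $G$ and \emph{all of its quotients} at once.

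A \emph{congruence} $\theta$ on $G$ is a family of equivalence relations on the sets $GD$ that is preserved by all the maps $Gg$. It has a quotient $q_\theta : G \to G/\theta$. We call a natural transformation injective or surjective when all its components are. The next lemma collects standard consequences of the splitting of injections.

\begin{lemma}
  \label{lem:bounded}
  Let $G$ be $\lambda$-bounded.
  \begin{enumerate}
  \item If $D \neq \emptyset$ and $x, x' \in GD$, then there are a cardinal $1 \leq \kappa \leq \lambda$ and maps $i : \kappa \to D$ and $\rho : D \to \kappa$ such that $G(i \circ \rho)$ fixes $x$ and~$x'$.
  \item Subfunctors and quotients of $G$ are $\lambda$-bounded.
  \item A congruence on $G$ is determined by its components at the cardinals $\kappa \leq \lambda$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  (1) Write $x = Gj\,x_0$ and $x' = Gj'\,x_0'$, where the domains of $j$ and $j'$ have size at most~$\lambda$. Let $i$ enumerate, without repetition, a non-empty subset of $D$ of size at most $\lambda$ that contains both images, and let $\rho$ be a retraction of~$i$. Then $i \circ \rho \circ j = j$ and $i \circ \rho \circ j' = j'$.

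  (2) The claim for quotients is clear. Let $H$ be a subfunctor and $x \in HD$. If $D$ is empty there is nothing to prove. Otherwise (1) gives $x = Gi\,(G\rho\,x)$, and $G\rho\,x \in H\kappa$.

  (3) The empty set is the cardinal~$0$. For $D \neq \emptyset$, in the notation of~(1), $x$ and $x'$ are congruent precisely when $G\rho\,x$ and $G\rho\,x'$ are.
\end{proof}

By (3), the congruences on an accessible $G$ form a \emph{set} $\Con G$, once we identify each with its restriction to the cardinals $\kappa \leq \rk G$. Let $\Acc$ be the category of accessible set functors and all natural transformations.

\begin{thm}
  \label{thm:cover}
  There are a functor $U : \Acc \to \Cont$ and surjective natural transformations $\varepsilon_G : \sem{UG} \to G$ such that $\varepsilon_{G'} \circ \sem{U\alpha} = \alpha \circ \varepsilon_G$ for every $\alpha : G \to G'$.
\end{thm}

\begin{proof}
  We proceed in four steps.

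  \emph{Step 1: injective transformations.}
  For accessible $H$, let $NH$ be the container whose shapes are the pairs $(\kappa, x)$ of a cardinal $1 \leq \kappa \leq \rk H$ and an element $x \in H\kappa$, with positions~$\kappa$. Define
  \[
    \nu_H : \sem{NH} \to H,
    \qquad
    \nu_H((\kappa,x),v) \defeq Hv\,x.
  \]
  By Lemma~\ref{lem:bounded}(1), $\nu_H$ is surjective at every non-empty set. If $m : H \to H'$ is injective, then $\rk H \leq \rk H'$ by Lemma~\ref{lem:bounded}(2). We therefore have a morphism $Nm : NH \to NH'$ that sends $(\kappa,x)$ to $(\kappa, m\,x)$ and is the identity on positions. This makes $N$ functorial on injective transformations, and $\nu_{H'} \circ \sem{Nm} = m \circ \nu_H$.

  \emph{Step 2: arbitrary transformations.}
  Form the product of containers
  \[
    VG \defeq \textstyle\prod_{\theta \in \Con G} N(G/\theta),
  \]
  with projections $\mathsf{pr}_\theta$. Given $\alpha : G \to G'$ and $\theta \in \Con G'$, the preimage $\alpha^{-1}\theta$ is a congruence on~$G$, and $\alpha$ induces an \emph{injective} transformation $\alpha_\theta : G/\alpha^{-1}\theta \to G'/\theta$. Define $V\alpha : VG \to VG'$ by
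  \[
    \mathsf{pr}_\theta \circ V\alpha \defeq N(\alpha_\theta) \circ \mathsf{pr}_{\alpha^{-1}\theta}.
  \]
  Then $V$ preserves identities. It preserves composition because, for $\beta : G' \to G''$ and $\theta \in \Con G''$, we have $(\beta \circ \alpha)^{-1}\theta = \alpha^{-1}\beta^{-1}\theta$ and $(\beta \circ \alpha)_\theta = \beta_\theta \circ \alpha_{\beta^{-1}\theta}$.

  An element $z \in \sem{VG}\,D$ is a family of elements $z_\theta \in \sem{N(G/\theta)}\,D$. Say that $z$ \emph{names} $x \in GD$ if
  \[
    \nu_{G/\theta}\,z_\theta = q_\theta\,x
    \qquad\text{for all $\theta \in \Con G$.}
  \]
  Taking $\theta$ to be equality shows that $z$ names at most one element. If $z$ names~$x$, then $\sem{VG}\,g\,z$ names $Gg\,x$ for any $g : D \to D'$. So the names form a subfunctor $J_G \subseteq \sem{VG}$, and sending a name to the element it names is a natural transformation $w_G : J_G \to G$. It is surjective at non-empty sets, since we may choose each $z_\theta$ separately. Furthermore, if $z$ names $x$ then $\sem{V\alpha}\,z$ names $\alpha\,x$, because for $\theta \in \Con G'$,
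  \[
    \nu_{G'/\theta}\,(\sem{N\alpha_\theta}\,z_{\alpha^{-1}\theta})
    = \alpha_\theta\,(q_{\alpha^{-1}\theta}\,x)
    = q_\theta\,(\alpha\,x).
  \]
  Thus $\sem{V\alpha}$ maps $J_G$ into $J_{G'}$, and on $J_G$ we have
  \begin{equation}
    \label{eq:names}
    w_{G'} \circ \sem{V\alpha} = \alpha \circ w_G.
  \end{equation}

  \emph{Step 3: covering the names.}
  The functor $J_G$ need not be the interpretation of a container, but its elements do have images, so the idea of Section~\ref{sec:pure} applies. Write $R\,s$ for the positions of $VG$ at a shape~$s$, and note that $R\,s \neq \emptyset$. Let the shapes of $U_+G$ be the pairs $(s,E)$ of a shape $s$ of $VG$ and an equivalence relation $E$ on $R\,s$ such that $(s,\pi_E) \in J_G(R\,s/E)$. Let the positions at $(s,E)$ be $R\,s/E$. We claim that
  \begin{equation}
    \label{eq:shape}
    (s,v) \in J_G\,D
    \quad\text{implies that}\quad
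    (s, \ker v) \text{ is a shape of } U_+G.
  \end{equation}
  Indeed, $v = \bar v \circ \pi_{\ker v}$, where $\bar v$ is injective with non-empty domain and so has a retraction~$\rho$. Then $(s,\pi_{\ker v}) = \sem{VG}\,\rho\,(s,v)$ lies in the subfunctor~$J_G$.

  Let $p_G : U_+G \to VG$ send $(s,E)$ to~$s$, with position map~$\pi_E$. Then $\sem{p_G}$ takes values in $J_G$ by the definition of the shapes, and it is onto $J_G$ by~\eqref{eq:shape}, since $(s,v) = \sem{p_G}\,((s,\ker v),\bar v)$.

  Given $\alpha : G \to G'$, write $V\alpha = \cont f g$. Let $U_+\alpha$ send $(s,E)$ to $(f\,s, g_s^{-1}E)$, with position map $[d] \mapsto [g_s\,d]$. That $(f\,s, g_s^{-1}E)$ is a shape follows from~\eqref{eq:shape}, applied to the element $(f\,s, \pi_E \circ g_s) = \sem{V\alpha}\,(s,\pi_E)$ of~$J_{G'}$. As $V$ is a functor and preimages compose, $U_+$ is a functor, and $p_{G'} \circ U_+\alpha = V\alpha \circ p_G$ by construction. Together with~\eqref{eq:names}, this shows that $w_G \circ \sem{p_G} : \sem{U_+G} \to G$ is natural in~$G$. It is surjective at every non-empty set.

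  \emph{Step 4: the empty set.}
  Let $U_0G$ have shapes $G\emptyset$ and no positions, and let $U_0\alpha$ act on shapes by the component of $\alpha$ at~$\emptyset$. The maps $\sem{U_0G}\,D \cong G\emptyset \to GD$ induced by $\emptyset \to D$ are natural in $D$ and~$G$, and surjective when $D = \emptyset$. We put $UG \defeq U_+G + U_0G$ and let $\varepsilon_G$ be the copairing of the two transformations.
\end{proof}

\section{Characterisation of the Representable Classes}
\label{sec:characterisation}

\subsection{The Characterisation}

Applying the cover to the functors $\K_X$ gives the converse of Proposition~\ref{prop:necessary}.

\begin{thm}
  \label{thm:main}
  Let $S : \Set \to \Set$ be any functor. For a class $\K$ of $S$-functionals, the following are equivalent:
  \begin{enumerate}
  \item $\K = \RFun{T,\cosem{-}_S,\cook}$ for some monad $T$ on $\Cont$ and some right $T$-comodule structure map~$\cook$.
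  \item $\K$ satisfies (C1) and (C2) and has complete functionals.
  \item $\K$ is an accessible clone.
  \end{enumerate}
\end{thm}

\begin{proof}
  Proposition~\ref{prop:necessary} gives (1)$\Rightarrow$(2)$\Rightarrow$(3). Assume~(3). By Proposition~\ref{prop:monad}, it is enough to find a coherent system.

  Each $F \in \K(X,Y)$ induces two natural transformations,
  \begin{align*}
    F^* &: \K_Y \to \K_X, & F^*\,H &\defeq H \circ F, \\
    F^\flat &: \sem Y \to \K_X, & F^\flat\,(b,v) &\defeq Sv \circ F_b.
  \end{align*}
  The first makes $X \mapsto \K_X$ a functor $\K^\op \to \Acc$. By the Yoneda lemma, a natural transformation $\sem Y \to \K_X$ amounts to an element of $\K_X(Q\,b)$ for each $b \in B$. So by (C3), $F \mapsto F^\flat$ is a bijection from $\K(X,Y)$ onto these transformations. Unfolding the definitions, for $r : Z \to Y$ and $H \in \K(Y,Z)$,
  \begin{equation}
    \label{eq:transpose}
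    (\cosem r_S \circ F)^\flat = F^\flat \circ \sem r
    \qquad\text{and}\qquad
    (H \circ F)^\flat = F^* \circ H^\flat.
  \end{equation}

  With $U$ and $\varepsilon$ from Theorem~\ref{thm:cover}, define $WX \defeq U\K_X$ and $WF \defeq U(F^*)$, and let $u_X \in \K(X,WX)$ be determined by $u_X^\flat = \varepsilon_{\K_X}$. Equation~\eqref{eq:coherent} follows from
  \[
    (\cosem{WF}_S \circ u_X)^\flat
    = \varepsilon_{\K_X} \circ \sem{U(F^*)}
    = F^* \circ \varepsilon_{\K_Y}
    = (u_Y \circ F)^\flat.
  \]
  To see that $u_X$ is complete, let $F \in \K(X,Y)$. For each $b \in B$ choose an element $(f\,b, g_b) \in \sem{WX}\,(Q\,b)$ that $\varepsilon_{\K_X}$ sends to~$F_b$. Then $\cont f g : Y \to WX$ satisfies $\varepsilon_{\K_X} \circ \sem{\cont f g} = F^\flat$, and so $F = \cosem{\cont f g}_S \circ u_X$ by~\eqref{eq:transpose}.
\end{proof}

By Lemma~\ref{lem:bounded}(2), a clone contained in an accessible clone is accessible. In particular, the representable classes are closed under intersections of non-empty families. We can also say exactly when the size condition is redundant.

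\begin{corollary}
  \label{cor:accessible}
  For a functor $S : \Set \to \Set$, the following are equivalent:
  \begin{enumerate}
  \item $S$ is accessible.
  \item The representable classes of $S$-functionals are precisely the clones.
  \item The class of all $S$-functionals is representable.
  \end{enumerate}
\end{corollary}

\begin{proof}
  Let $S$ be $\lambda$-bounded and $F : \cosem X_S \to SD$. For each $h$ choose $i_h : D_h \to D$ with $|D_h| \leq \lambda$ and $F\,h$ in the image of $Si_h$. Then $F$ factors through $Si$, where $i : \sum_h D_h \to D$ is the copairing. So the functor $D \mapsto (\cosem X_S \to SD)$ is accessible, and so is its subfunctor $\K_X$ for any clone~$\K$. This proves (1)$\Rightarrow$(2), and (2)$\Rightarrow$(3) is trivial. Finally, the clone $\K$ of all $S$-functionals has $\K_0 \cong S$, which gives (3)$\Rightarrow$(1).
\end{proof}

For example, let $SD$ be the set of finitely supported probability distributions on~$D$, and metrise $\cosem X_S$ by the supremum of the total variation distances. The non-expansive functionals form a clone, so they are representable. On the other hand, the powerset functor is not accessible, as the subset $D \subseteq D$ is not the image of a smaller set. So although a single monad represents all pure functionals~\cite[\S6.3]{AB}, none represents all functionals with unbounded nondeterminism.

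\subsection{Limits of the Characterisation}

Corollary~\ref{cor:accessible} shows that the size condition cannot be dropped. Two other features of Theorem~\ref{thm:main} are also unavoidable. The first is its reliance on choice.

\begin{prop}
  \label{prop:choice}
  In Zermelo--Fraenkel set theory, the statement that every representable class is a clone implies the axiom of choice.
\end{prop}

\begin{proof}
  Let $p : E \to B$ be surjective and $S$ the constant functor at~$B$, so that $\cosem{\cont A P}_S = B^A$. Take the exception monad $TX \defeq X + (\cont E {\lam{\_} \emptyset})$, with $r^\dagger = [r,\inr]$. The maps $\cook_X\,h \defeq [h,p]$ satisfy~\eqref{eq:comodule}. Consider the functional from $0$ to $\cont B {\lam{\_}\emptyset}$ whose only value is $\id_B \in B^B$. Its component at $b$ is represented by any $e \in E$ with $p\,e = b$. By (C3) the whole functional has a representation, whose shape map is a section of~$p$.
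\end{proof}

The second feature is the form of the carrier. Up to isomorphism, the functors $\cosem{-}_S$ are exactly the carriers $C$ that turn coproducts into products, as one sees by setting $SD \defeq C(\yon^D)$. Conditions (1) and (2) of Theorem~\ref{thm:main} are meaningful for any carrier, and one might expect their equivalence to be a formal fact. It is not.

\begin{prop}
  \label{prop:carrier}
  There are a functor $C : \Cont^\op \to \Set$ and a class $\K$ of maps $CX \to CY$ that contains all the maps $Cr$, is closed under composition, and has complete members, but is not of the form $\RFun{T,C,\cook}$.
\end{prop}

\begin{proof}
  Let $C(\cont A P) \defeq 2^A \times \Eq A$, where $\Eq A$ is the set of equivalence relations on~$A$, and let $C(\cont f g)(h,E) \defeq (h \circ f, f^{-1}E)$. Let $\K(X,Y)$ consist of the maps
  \[
    (h,E) \mapsto (h \circ f,\ f^{-1}E \cap E_0),
  \]
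  where $f$ is the shape map of some morphism $Y \to X$, and $E_0 \in \Eq B$ has at most countably many classes. This class contains the maps $Cr$ and is closed under composition. A complete member with domain $X$ is obtained by taking for $Y$ the coproduct of $\Nat$ copies of~$X$, for $f$ the codiagonal, and for $E_0$ the relation of lying in the same copy.

  Suppose that $\K = \RFun{T,C,\cook}$. Let $I \defeq \yon^1$, with injections $\iota_0, \iota_1 : I \to I + I$. Then $\K(I,I) = \{\id\}$, and the relation output by a member of $\K(I,Y)$ does not depend on the input. In particular, $\cook_I$ outputs a fixed equivalence relation $\approx$ on the shapes of~$TI$. For $m, n : I \to TI$, the map $\F([m,n])$ outputs the total relation if $m$ and $n$ select $\approx$-related shapes, and equality otherwise. Some member of $\K(I,I+I)$ outputs equality, so there is an $m : I \to TI$ whose shape is not related to that of~$\eta_I$. Put
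  \[
    r \defeq [\eta_I, m] : I + I \to TI,
    \qquad
    s \defeq [T\iota_0 \circ m,\ T\iota_1 \circ \eta_I] : I + I \to T(I+I).
  \]
  Then $\F(r)$ outputs equality. Since $r^\dagger \circ s = [\eta_I^\dagger \circ m, m^\dagger \circ \eta_I] = [m,m]$, equation~\eqref{eq:composition} shows that $\F(s) \circ \F(r)$ outputs the total relation.

  However, naturality of $\cook$ gives $C\iota_0 \circ \F(s) = \F(m) \circ C\iota_0 = C\iota_0$, and likewise $C\iota_1 \circ \F(s) = C\iota_1$. So $\F(s)$ leaves $h$ unchanged. As a member of~$\K$ it must then have $f = \id$, and so it can only shrink~$E$. This is a contradiction.
\end{proof}

\section{Weak Mendler-Style Algebras and Filters}
\label{sec:mendler}

Most of the monads in~\cite{AB} come from one construction, which we now recall. Let $M$ be a monad on $\Set$. A \emph{weak Mendler-style $M$-algebra}~\cite[Definition~6.2]{AB} extends each family $P$ over $A$ to a family $P^\star$ over $MA$, and acts functorially on maps of families, $k \mapsto [k]^\star$. It has maps
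\[
  \mi_P : P^\star(\eta\,a) \to P\,a,
  \qquad
  \mj_{P,f} : P^\star(f^\dagger m) \to (P^\star \circ f)^\star\,m
  \qquad (f : B \to MA),
\]
which are natural in $P$ and satisfy, for $f' : B' \to MB$,
\begin{equation}
  \label{eq:mendler}
  \begin{gathered}
  \mi_{P^\star \circ f} \circ \mj_{P,f} = \id,
  \qquad
  [\mi_P]^\star \circ \mj_{P,\eta} = \id,
  \\
  [\mj_{P,f}]^\star \circ \mj_{P,f^\dagger \circ f'} = \mj_{P^\star \circ f, f'} \circ \mj_{P,f}.
  \end{gathered}
\end{equation}
By~\cite[Theorem~6.3]{AB}, such data induce a monad $T(\cont A P) = \cont{MA}{P^\star}$, with unit $\cont{\eta}{\mi_P}$ and extension $(\cont f g)^\dagger = \cont{f^\dagger}{([g]^\star \circ \mj_{P,f})}$.

These monads are \emph{shape-independent}, by which we mean that the shapes of $T(\cont A P)$ form a set $MA$ depending only on~$A$, and that $T(\cont{\id}{k})$ is the identity on shapes for every~$k$. Ahman and Bauer note that the tree monad does not arise from their construction. That leaves open whether another monad that does arise from it represents the same functionals. We settle this by classifying all the pure classes that the construction can represent.

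A \emph{filter} on $A$ is a non-empty, upward closed set of subsets of $A$ that is closed under binary intersections. We allow it to contain~$\emptyset$. Filters form a monad on $\Set$, with
\[
  \eta\,a \defeq \{ U \mid a \in U \},
  \qquad
  f^\dagger \tau \defeq \{ U \mid \{ b \mid U \in f\,b \} \in \tau \}.
\]
A submonad $\Phi$ is \emph{refinement-closed} if $\Phi A$ contains every filter that includes a member of~$\Phi A$.

For $h, h' \in \cosem X$ and a filter $\sigma$ on~$A$, write $h \sim_\sigma h'$ if $\{a \mid h\,a = h'\,a\} \in \sigma$, and write $[h]_\sigma$ for the equivalence class of~$h$. Directly from the definitions,
\begin{equation}
  \label{eq:fubini}
  h \sim_{f^\dagger \tau} h'
  \iff
  (\lam b [h]_{f\,b}) \sim_\tau (\lam b [h']_{f\,b}).
\end{equation}
The \emph{support filter} of a map $F : \cosem X \to D$ is
\[
  \supp F \defeq \{ U \subseteq A \mid F\,h = F\,h' \text{ whenever $h$ and $h'$ agree on $U$} \}.
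\]
It is closed under intersections: if $h$ and $h'$ agree on $U \cap U'$, then the function that equals $h$ on $U$ and $h'$ elsewhere agrees with $h$ on $U$ and with $h'$ on~$U'$. Note that
\begin{equation}
  \label{eq:support}
  \sigma \subseteq \supp F \iff {\sim_\sigma} \subseteq \ker F.
\end{equation}
Moreover, a map on $2^A$ with kernel $\sim_\sigma$ has support filter exactly~$\sigma$, because the characteristic functions $\chi_U$ and $\chi_A$ agree precisely on~$U$. Let $\K^\Phi$ be the class of pure functionals $F$ with $\supp F_b \in \Phi A$ for all~$b$.

\begin{thm}
  \label{thm:mendler}
  For a class $\K$ of pure functionals, the following are equivalent:
  \begin{enumerate}
  \item $\K$ is representable by a monad induced by a weak Mendler-style algebra.
  \item $\K$ is representable by a shape-independent monad.
  \item $\K = \K^\Phi$ for a refinement-closed submonad $\Phi$ of the filter monad.
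  \end{enumerate}
  The submonad $\Phi$ is uniquely determined by~$\K$.
\end{thm}

\begin{proof}
  We have already noted (1)$\Rightarrow$(2). For uniqueness, observe that $\sigma \in \Phi A$ precisely when the quotient map $2^A \to 2^A/{\sim_\sigma}$ lies in~$\K^\Phi$.

  (2)$\Rightarrow$(3). Fix $m \in MA$. For any family $P$ over~$A$, write $h \equiv h'$ when $\cook_{\cont A P}\,h\,m = \cook_{\cont A P}\,h'\,m$. By shape-independence and naturality of~$\cook$, the relation $\equiv$ is preserved when maps $k_a : P\,a \to P'\,a$ are applied pointwise. Define $\sigma_m \defeq \{U \mid \chi_U \equiv \chi_A\}$.

  Suppose that $h$ and $h'$ agree precisely on~$U$. The maps $2 \to P\,a$ given by $1 \mapsto h\,a$ and $0 \mapsto h'\,a$ take the pair $(\chi_A,\chi_U)$ to $(h,h')$. The maps $P\,a \to 2$ that test for equality with $h\,a$ take $(h,h')$ back to $(\chi_A,\chi_U)$. Therefore $h \equiv h'$ if, and only if, $U \in \sigma_m$.

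  Next, $\sigma_m$ is a filter. It contains~$A$. If $U \in \sigma_m$ and $U \subseteq U'$, the maps $2 \to 2$ that are constantly~$1$ for $a \in U'$ and the identity otherwise take $(\chi_A,\chi_U)$ to $(\chi_A,\chi_{U'})$, so $U' \in \sigma_m$. If $U, U' \in \sigma_m$, then $\chi_{U \cap U'}$ and $\chi_U$ agree on a superset of~$U'$, so $\chi_{U \cap U'} \equiv \chi_U \equiv \chi_A$. We conclude that, for every~$P$, the component of $\cook_{\cont A P}$ at $m$ has kernel~$\sim_{\sigma_m}$.

  Let $\Phi A$ consist of the filters that include some~$\sigma_m$. The class $\K$ is a clone by Proposition~\ref{prop:necessary}. By Lemma~\ref{lem:kernel}, a map $F : \cosem X \to D$ lies in $\K$ precisely when $\ker F$ includes the kernel of some component of~$\cook_X$. By~\eqref{eq:support}, this means that $\supp F \in \Phi A$. Hence $\K = \K^\Phi$.

  It remains to check that $\Phi$ is a submonad. Evaluation at $a$ is a map $2^A \to 2$ in~$\K$ with support filter $\eta\,a$, so $\eta\,a \in \Phi A$. Given $f : B \to \Phi A$ and $\tau \in \Phi B$, the functional $h \mapsto \lam b [h]_{f\,b}$ on $2^A$ and the map $k \mapsto [k]_\tau$ on its codomain both lie in~$\K^\Phi$. So does their composite, whose kernel is $\sim_{f^\dagger\tau}$ by~\eqref{eq:fubini}. Thus $f^\dagger\tau \in \Phi A$.

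  (3)$\Rightarrow$(1). Take $M \defeq \Phi$ and $P^\star\sigma \defeq \cosem{\cont A P}/{\sim_\sigma}$, with
  \[
    [k]^\star\,[h]_\sigma \defeq [\lam a k_a(h\,a)]_\sigma,
    \quad
    \mi_P\,[h]_{\eta\,a} \defeq h\,a,
    \quad
    \mj_{P,f}\,[h]_{f^\dagger\tau} \defeq [\lam b [h]_{f\,b}]_\tau.
  \]
  The last map is well defined by~\eqref{eq:fubini}. Functoriality, naturality, and the first two equations of~\eqref{eq:mendler} hold on representatives. Both sides of the third, at $\tau \in \Phi B'$, send the class of $h$ to $[\lam{b'} [\lam b [h]_{f\,b}]_{f'\,b'}]_\tau$. For the induced monad, set $\cook_X\,h\,\sigma \defeq [h]_\sigma$. For $r = \cont f g$ we then have $\F(r)\,h\,b = g_b\,[h]_{f\,b}$. So $\F(\eta) = \id$ and
  \[
    \cosem{r^\dagger}\,(\cook_X\,h)\,\tau
    = [\lam b g_b\,[h]_{f\,b}]_\tau
    = \cook_Y\,(\F(r)\,h)\,\tau,
  \]
  which verifies~\eqref{eq:comodule}. A functional is represented precisely when each of its components factors through the quotient by $\sim_\sigma$ for some $\sigma \in \Phi A$. By~\eqref{eq:support} and refinement-closure, these functionals constitute~$\K^\Phi$.
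\end{proof}

The functional, exceptional, and finitely supported functionals of~\cite[\S6]{AB} correspond, respectively, to the filters containing a singleton, a set with at most one element, and a finite set. The self-represented ones correspond to all filters. The ultrafilters together with the improper filters give a further example, in which each component of a functional factors through an ultraproduct. In contrast, the construction cannot separate even two adaptive queries from unrestricted access to the argument.

\begin{corollary}
  If a shape-independent monad represents the pure functional $\lam h h\,(h\,0) : \Nat^\Nat \to \Nat$, then with the same comodule it represents every map $\Nat^\Nat \to \Nat$. Consequently, neither the tree-representable nor the measurable functionals are representable by a monad induced by a weak Mendler-style algebra.
\end{corollary}

\begin{proof}
  For each $n \in \Nat$ there are two arguments that differ only at~$n$ and give different values. For $n > 0$, take $h\,0 = n$ and vary $h\,n$. For $n = 0$, take $h\,k = k$ for $k > 0$ and let $h\,0$ be $1$ or~$2$. So the support filter is $\{\Nat\}$, which every filter on $\Nat$ includes, and Theorem~\ref{thm:mendler} gives the first claim. Both classes in the second claim contain $\lam h h\,(h\,0)$ and omit the non-Borel maps.
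\end{proof}

\section{Partial Functionals}
\label{sec:partial}

Let $LD \defeq D + \{\bot\}$, ordered so that $\bot$ is least and the elements of $D$ are incomparable. Then $\cosem X_L$ is the set of partial dependent functions, ordered by extension. The single-query functionals are Scott-continuous, and Scott continuity is preserved by composition and tupling. The same is true of monotonicity. Since $L$ is accessible, Corollary~\ref{cor:accessible} yields the following.

\begin{corollary}
  The Scott-continuous partial functionals form a representable class, and so do the monotone ones.
\end{corollary}

For sequential computation one would like a more concrete monad, made of non-well-founded trees. Ahman and Bauer report that naive attempts of this kind were unsuccessful~\cite[\S10]{AB}. The most obvious candidate does in fact meet an obstruction. Let the shapes of $T_\infty X$ be the possibly non-well-founded trees built from unlabelled leaves and from nodes with a label $a \in A$ and $P\,a$-many subtrees. Let the positions be the finite paths from the root to a leaf.

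\begin{prop}
  No monad on $\Cont$ has the object map $T_\infty$.
\end{prop}

\begin{proof}
  The only tree over $0$ is a leaf, so there is an isomorphism $r : \yon^1 \to T_\infty 0$. Its extension would be a morphism $T_\infty\,\yon^1 \to T_\infty 0 \cong \yon^1$, which selects a position in every tree over~$\yon^1$. But the infinite unary tree has no positions.
\end{proof}

The trouble is that infinitely many questions may each be answered without consulting the argument, which results in silent divergence. It is enough to allow for that outcome. Let the shapes of $T_\bot X$ be the \emph{partial trees}, which are as above but may also have terminal nodes marked~$\bot$. The positions are still the finite paths to leaves, so a $\bot$-node contributes none. For $h \in \cosem X_L$ and a partial tree~$t$, start at the root of $t$ and take the branch $h\,a$ at each node labelled~$a$. Let $\cook_X\,h\,t$ be the path so traced if it reaches a leaf. Let it be $\bot$ if the process meets a $\bot$-node, meets an undefined $h\,a$, or continues forever.

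\begin{thm}
  \label{thm:partial}
  The object map $T_\bot$ extends to a monad on $\Cont$ for which $\cook$ is a right comodule structure map on $\cosem{-}_L$.
\end{thm}

The proof, which uses the classical fact that partial trees form a free continuous algebra~\cite{ADJ}, is in the appendix. By the definition of~$\cook$, the represented functionals are exactly those whose components are computed by possibly non-terminating sequential dialogues with a partial argument.

\section{Related Work}
\label{sec:related}

The closest work is that of Ahman and Bauer~\cite{AB}, to whom the notions of comodule representation and weak Mendler-style algebra are due. The implication (1)$\Rightarrow$(2) of Theorem~\ref{thm:main} is essentially their Theorem~5.4, and (C3) is an infinitary form of their Proposition~5.5. We know of no earlier converse. In later work~\cite{AB26} they prove that every modality on propositions is the oracle modality of a propositional container. That result is similar in spirit, but as it concerns a preorder, the coherence problem of Section~\ref{sec:covers} does not arise. Pradic and Price~\cite{PP} construct fixpoints of fibred endofunctors on containers, with applications to Weihrauch reducibility. Their endofunctors, like those in Section~\ref{sec:mendler}, act on shapes independently of positions.

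That each accessible set functor is a quotient of a polynomial one is classical~\cite{AT,AP}, and the retraction arguments in Lemma~\ref{lem:bounded} belong to the same tradition. For subfunctors, see also~\cite[Proposition~3.12]{DM}. What Theorem~\ref{thm:cover} adds is functoriality across all ranks, which we have not found in the literature. Monads of the form $\Id + W$, as in Proposition~\ref{prop:monad}, are studied in~\cite{AAMV,GU}.

The link between set functors, filters, and reduced powers goes back to Trnkov\'a~\cite{Trn} and Blass~\cite{Blass}, and our definition of $\sigma_m$ is in that vein. Ultraproducts and reduced products have been organised as algebra structures on categories by Tarantino and Wrigley~\cite{TW}, Hamad~\cite{Hamad}, and Saadia and Tarantino~\cite{ST}. The algebra in (3)$\Rightarrow$(1) of Theorem~\ref{thm:mendler} is a variant of these structures. The point of that theorem is that such algebras account for every pure class that any weak Mendler-style algebra can represent.

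Partial trees as free continuous algebras are due to Goguen, Thatcher, Wagner, and Wright~\cite{ADJ}. Goncharov, Schr\"oder, Rauch, and Jakob~\cite{GSRJ} give a general treatment of unguarded recursion on such trees, and van Oosten~\cite{vO} studies partial functionals computed by sequential trees. Theorem~\ref{thm:partial} adapts these known ideas to comodule representations.

\section{Conclusion and Future Work}
\label{sec:conclusion}

Whether a class of second-order functionals has a comodule representation can be decided from its closure properties and a cardinality bound, without first finding a monad. For pure functionals, support filters further decide whether the monad can be taken to be of weak Mendler style.

Our arguments are classical. Proposition~\ref{prop:choice} rules out a constructive proof of Theorem~\ref{thm:main} as stated, but we do not know whether its implication (2)$\Rightarrow$(1) has a constructive version in which the complete functionals and factorisations are given as data. Such a version would be relevant to computable functionals, which are closed only under uniform tupling. We have not given a constructive account of partiality either.

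Finally, Theorem~\ref{thm:mendler} covers only pure functionals. With effects, the order and repetition of queries become observable, so an extension will need a finer invariant than a filter.

\begin{thebibliography}{99}

\bibitem{AB}
D.~Ahman, A.~Bauer, Comodule representations of second-order functionals, J. Log. Algebraic Methods Program. (2025). arXiv:2409.17664.

\bibitem{AAG}
M.~Abbott, T.~Altenkirch, N.~Ghani, Containers: constructing strictly positive types, Theoret. Comput. Sci. 342 (2005) 3--27.

\bibitem{NS}
N.~Niu, D.~I. Spivak, Polynomial Functors: A Mathematical Theory of Interaction. arXiv:2312.00990.

\bibitem{AP}
J.~Ad\'amek, H.-E. Porst, On tree coalgebras and coalgebra presentations, Theoret. Comput. Sci. 311 (2004) 257--283.

\bibitem{AAMV}
P.~Aczel, J.~Ad\'amek, S.~Milius, J.~Velebil, Infinite trees and completely iterative theories: a coalgebraic view, Theoret. Comput. Sci. 300 (2003) 1--45.

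\bibitem{GU}
N.~Ghani, T.~Uustalu, Coproducts of ideal monads, RAIRO Theor. Inform. Appl. 38 (2004) 321--342.

\bibitem{AT}
J.~Ad\'amek, V.~Trnkov\'a, Automata and Algebras in Categories, Kluwer, 1990.

\bibitem{ADJ}
J.~A. Goguen, J.~W. Thatcher, E.~G. Wagner, J.~B. Wright, Initial algebra semantics and continuous algebras, J. ACM 24 (1977) 68--95.

\bibitem{AB26}
D.~Ahman, A.~Bauer, Sheaves as oracle computations, in: FSCD 2026, LIPIcs 378, 2026. arXiv:2602.22135.

\bibitem{PP}
C.~Pradic, I.~Price, Problems with fixpoints of polynomials of polynomials, in: LICS 2026. arXiv:2601.15420.

\bibitem{DM}
A.~Do\~na Mateo, Pushforward monads, 2024. arXiv:2406.15256.

\bibitem{Trn}
V.~Trnkov\'a, On descriptive classification of set-functors I, Comment. Math. Univ. Carolin. 12 (1971) 143--174.

\bibitem{Blass}
A.~Blass, Exact functors and measurable cardinals, Pacific J. Math. 63 (1976) 335--346.

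\bibitem{TW}
U.~Tarantino, J.~Wrigley, Ultracategories via Kan extensions of relative monads, 2025. arXiv:2506.09788.

\bibitem{Hamad}
A.~Hamad, Ultracategories as colax algebras for a pseudo-monad on CAT, 2025. arXiv:2502.20597.

\bibitem{ST}
G.~Saadia, U.~Tarantino, Categorified convergence: dropping the `ultra' from `virtual ultracategories', 2026. arXiv:2611.08124.

\bibitem{GSRJ}
S.~Goncharov, L.~Schr\"oder, C.~Rauch, J.~Jakob, Unguarded recursion on coinductive resumptions, Log. Methods Comput. Sci. 14 (2018). arXiv:1405.0854.

\bibitem{vO}
J.~van Oosten, Partial combinatory algebras of functions, Notre Dame J. Form. Log. 52 (2011). arXiv:0905.2665.

\end{thebibliography}

\appendix
\section{The Monad of Partial Trees}

We prove Theorem~\ref{thm:partial}. Let $\Tree_X D$ be the set of possibly non-well-founded trees built from $\bot$, from $\leaf(d)$ with $d \in D$, and from $\node(a,v)$ with $a \in A$ and $v : P\,a \to \Tree_X D$. Separating a tree from its leaf labels identifies the functor $\Tree_X$ with $\sem{T_\bot X}$. Since $\sem{-}$ is full and faithful, we may specify container morphisms as natural transformations.

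Here a map is called \emph{continuous} if it is monotone and preserves suprema of $\omega$-chains. An \emph{$X$-model} is a poset $Z$ with a least element and suprema of $\omega$-chains, together with a map $\alpha : \sem X\,Z \to Z$ such that each operation $\alpha(a,-) : Z^{P\,a} \to Z$ is continuous for the pointwise order. A \emph{homomorphism} is a continuous map that preserves the least element and the operations.

Order $\Tree_X D$ by letting $t \leq t'$ when $t$ results from $t'$ by replacing some subtrees with~$\bot$. A chain is either constantly $\bot$, or eventually a fixed leaf, or eventually of the form $\node(a,v_n)$ for a fixed~$a$. In the last case its supremum is $\node(a,\sup_n v_n)$. So $\Tree_X D$ is an $X$-model under $\node$, and the relabelling maps $\Tree_X g$ are homomorphisms.

\paragraph{Freeness}
For a model $Z$ and a map $k : D \to Z$, there is a unique homomorphism $\bar k : \Tree_X D \to Z$ with $\bar k \circ \leaf = k$, and $\bar k\,t$ is continuous in~$k$. To see this, put $k_0\,t \defeq \bot$ and
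\[
  k_{n+1}\,\bot \defeq \bot,
  \quad
  k_{n+1}\,(\leaf(d)) \defeq k\,d,
  \quad
  k_{n+1}\,(\node(a,v)) \defeq \alpha(a, k_n \circ v).
\]
By induction on $n$, we have $k_n \leq k_{n+1}$, and $k_n\,t$ is continuous both in $t$ and in~$k$. Hence $\bar k \defeq \sup_n k_n$ has the same continuity properties, and it preserves the operations because they are continuous. Any homomorphism extending $k$ sends the tree obtained from $t$ by replacing all subtrees at depth~$n$ with $\bot$ to $k_n\,t$. As $t$ is the supremum of these truncations, uniqueness follows.

Write $\ev_Z \defeq \overline{\id_Z}$. By uniqueness, $\bar k = \ev_Z \circ \Tree_X k$, and $\varphi \circ \bar k = \overline{\varphi \circ k}$ for every homomorphism~$\varphi$.

\paragraph{The monad}
Given $r : Y \to T_\bot X$, let $t_b \defeq \sem r\,(b,\id) \in \Tree_X(Q\,b)$. For an $X$-model~$Z$, let $r^*Z$ be the same poset with the structure map $\ev_Z \circ \sem r$. Its operation at $b$ is $v \mapsto \bar v\,t_b$. By the preceding paragraph, $r^*Z$ is a $Y$-model, and every homomorphism $Z \to Z'$ is also a homomorphism $r^*Z \to r^*Z'$.

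Define the unit by $\sem\eta\,(a,v) \defeq \node(a,\leaf \circ v)$, and let
\[
  \sem{r^\dagger} : \Tree_Y D \to r^*(\Tree_X D)
\]
be the unique homomorphism that fixes the leaves. It is natural in $D$ by uniqueness. Since $\eta^*Z = Z$, we have $\eta^\dagger = \id$. The law $r^\dagger \circ \eta = r$ holds because
\[
  \sem{r^\dagger}\,(\node(b,\leaf \circ v))
  = \overline{\leaf \circ v}\;t_b
  = \Tree_X v\;t_b
  = \sem r\,(b,v).
\]
For associativity, let $s : Y' \to T_\bot Y$. The map $\ev_Z \circ \sem{r^\dagger} : \Tree_Y Z \to r^*Z$ is a homomorphism extending the identity, so it equals $\ev_{r^*Z}$. Therefore $s^*(r^*Z) = (r^\dagger \circ s)^*Z$. It follows that $\sem{r^\dagger} \circ \sem{s^\dagger}$ is a homomorphism $\Tree_{Y'} D \to (r^\dagger \circ s)^*(\Tree_X D)$ that fixes the leaves, and so $r^\dagger \circ s^\dagger = (r^\dagger \circ s)^\dagger$.

\paragraph{The comodule}
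For $v : D \to LD'$, let $v^\sharp : LD \to LD'$ be its extension with $v^\sharp\bot = \bot$. Each $h \in \cosem X_L$ makes $LD$ an $X$-model $L_hD$, with $\alpha(a,v) \defeq v^\sharp(h\,a)$. Let $\run_h : \Tree_X D \to L_hD$ be the homomorphism extending the inclusion of~$D$. Its description as a supremum shows that $\cook_X\,h\,t = \run_h\,(t,\id)$, where $(t,\id)$ is the tree $t$ with each leaf labelled by its own path.

Every $v^\sharp : L_hD \to L_hD'$ is a homomorphism, so $\bar v = v^\sharp \circ \run_h$. In particular, $\run_h$ is natural in~$D$, and hence
\[
  \F(r)\,h\,b = \run_h\,t_b
  \qquad\text{for every $r : Y \to T_\bot X$.}
\]
Taking $r = \eta$ gives $\F(\eta) = \id$. For general $r$, put $h' \defeq \F(r)\,h$. The operation of $r^*(L_hD)$ at $b$ sends $v$ to $\bar v\,t_b = v^\sharp(h'\,b)$, which says that $r^*(L_hD) = L_{h'}D$. By uniqueness, $\run_h \circ \sem{r^\dagger} = \run_{h'}$. Evaluating at $(t,\id)$, for a shape $t$ of $T_\bot Y$, we obtain
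\[
  \cosem{r^\dagger}_L\,(\cook_X\,h)\,t = \cook_Y\,(\F(r)\,h)\,t.
\]
Both equations of~\eqref{eq:comodule} thus hold, and Lemma~\ref{lem:kleisli} completes the proof. \qed

\end{document}
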